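\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\GL}{\mathrm{GL}}

\title{Scattered and evasive subspaces of arbitrary spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cS$ be a $t$-spread of an $N$-dimensional $\F_q$-vector space. A subspace is scattered with respect to $\cS$ if no element of $\cS$ meets it in dimension greater than one. Blokhuis and Lavrauw showed in 2000 that every $\cS$ admits a scattered subspace of dimension at least $(N-t)/2+1$, and that the Desarguesian spread admits none of dimension greater than $N/2$. This leaves open how large a scattered subspace an arbitrary spread must admit.

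We prove that the answer is $\lfloor N/2\rfloor$ when $N$ is large in terms of $q$ and $t$. More generally, every partial $t$-spread then admits a subspace of dimension $\lfloor hN/(h+1)\rfloor$ meeting its elements in dimension at most $h$, which is best possible. When $N/t$ is odd we find the order of magnitude of the gain over $(N-t)/2$ for all parameters, and we show that for $t\geq 4$ and large $q$ the answer is exactly $(N-t)/2+2$.
\end{abstract}

\section{Introduction}

We write $V(N,q)$ for a vector space of dimension $N$ over $\F_q$. A \emph{partial $t$-spread} of $V(N,q)$ is a family of $t$-dimensional subspaces any two of which meet trivially. It is a \emph{$t$-spread} if its elements cover $V(N,q)$, in which case $N=rt$ for some integer $r$. The classical example is the \emph{Desarguesian spread}, formed by the one-dimensional $\F_{q^t}$-subspaces of $V(r,q^t)$. There are many others: already for $r=2$ spreads correspond to translation planes.

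\begin{definition}
Let $\cS$ be a partial $t$-spread of $V(N,q)$ and let $1\leq h<t$. A subspace $U$ is \emph{$(\cS,h)$-evasive} if $\dim(U\cap S)\leq h$ for each $S\in\cS$. For $h=1$ it is called \emph{scattered} w.r.t.\ $\cS$. For $r\geq 2$ we denote by $\mu_q(r,t,h)$ the largest $k$ such that \emph{every} $t$-spread $\cS$ of $V(rt,q)$ admits an $(\cS,h)$-evasive subspace of dimension $k$, and we put $\mu_q(r,t):=\mu_q(r,t,1)$.
\end{definition}

Scattered subspaces were introduced by Blokhuis and Lavrauw in \cite{BL}; see \cite{Lavrauw} for a survey. Their greedy lower bound for arbitrary spreads and their upper bound for the Desarguesian spread give, with $N=rt$,
\begin{equation}\label{BLbounds}
\frac{N-t}{2}+1\leq \mu_q(r,t)\leq \frac N2.
\end{equation}
This determines $\mu_q(r,t)$ only for $t\leq 3$. Evasive subspaces w.r.t.\ arbitrary partial spreads were introduced by Gruica, Ravagnani, Sheekey and Zullo, who posed the problem of finding the dimensions in which their existence is guaranteed \cite[Problem (P4)]{GRSZ}. For $q^{h+1}\geq 64$ they proved in \cite[Proposition 4.15]{GRSZ} that
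\begin{equation}\label{GRSZbound}
\mu_q(r,t,h)\geq \left\lfloor \frac{h(N-t)}{h+1}\right\rfloor+h .
\end{equation}
As far as we know, these are the best lower bounds available for arbitrary spreads.

Much more is known about the Desarguesian spread. Its evasive subspaces have dimension at most $hN/(h+1)$, cf.\ Proposition \ref{desarg}. For $h=1$ this value is attained whenever $N$ is even \cite{BBL,BGMP,BL,CMPZ}. For any $h$ it is attained when $h+1\mid N$ and $r$ is large, as a consequence of recent work of Giannoni and Neri \cite{GN}, see \cite[Section 1.1]{Giannoni}. All of these constructions use the field $\F_{q^t}$, and their conclusion can fail for other spreads: Allen and Sheekey \cite{AS} found a $6$-spread of $V(12,2)$ with no scattered subspace of dimension $6$.

In this paper we show that in large dimension no algebraic structure is needed. If $N$ is large in terms of $q$ and $t$, then every partial $t$-spread of $V(N,q)$ admits an evasive subspace of dimension $\lfloor hN/(h+1)\rfloor$, cf.\ Theorem \ref{main}. Hence
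\begin{equation}\label{mainformula}
\mu_q(r,t,h)=\left\lfloor \frac{hrt}{h+1}\right\rfloor \quad\mbox{for all sufficiently large } r,
\end{equation}
and the Desarguesian spread is extremal. The proof takes a random subspace of slightly larger dimension. With tools from additive combinatorics we show that the obstructions inside it fall into classes which span independent subspaces, and that each class is small enough to be removed on its own.

When $r$ is not large the behaviour is different. In Theorem \ref{construction} we construct, for $r\equiv 1 \pmod{h+1}$ and large $q$, spreads showing that \eqref{GRSZbound} is within $h$ of the truth. In Section \ref{sec:scattered} we consider the case $h=1$. We improve the lower bound in \eqref{BLbounds} by an unbounded term for all spreads, including those of translation planes. For odd $r$ this gives
\[
\mu_q(r,t)=\frac{N-t}{2}+\Theta\big(1+\min\{t,\log_q N\}\big)
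\]
with absolute implied constants, cf.\ Corollary \ref{order}. For odd $r$, $t\geq 4$ and large $q$ we obtain the exact value $\mu_q(r,t)=(N-t)/2+2$, cf.\ Corollary \ref{exact}. For even $r$ outside the range of \eqref{mainformula} our new bounds are lower bounds only, and we do not know whether they are close to the truth.

\section{Evasive subspaces in large dimension}\label{sec:large}

Throughout the paper $V=V(N,q)$, $Q=q^N$, $1\leq h<t$ and $d=h+1$. We begin with the known upper bound, see \cite[Theorem 4.3]{BL} for $h=1$ and \cite[Corollary 4.9]{BCMT} in general, and recall its short proof.

\begin{proposition}\label{desarg}
If $\cS$ is the Desarguesian $t$-spread of $V$ and $U$ is $(\cS,h)$-evasive, then $\dim U\leq hN/(h+1)$.
\end{proposition}
\begin{proof}
Take $\F_q$-independent elements $\alpha_1,\ldots,\alpha_d\in\F_{q^t}$. A non-zero vector $x\in\bigcap_i\alpha_i^{-1}U$ would give $\dim(U\cap \F_{q^t}x)\geq d$. So this intersection is trivial, and $d(N-\dim U)\geq N$.
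\end{proof}

Now let $\cS$ be any partial $t$-spread of $V$. A \emph{block} is a $d$-dimensional subspace of an element of $\cS$, so a subspace is $(\cS,h)$-evasive if and only if it contains no block. Denote by $\cB$ the set of blocks and by $\Gamma\subseteq V^d$ the set of their ordered bases. The group $G=\GL(d,q)$ acts linearly on $V^d$ from the right, and its orbits on $\Gamma$ correspond to the blocks.

Put $\kappa=q^{dt}$, the number of $d$-tuples of vectors of an element of $\cS$. A non-zero vector lies in at most $\kappa$ blocks and is the first entry of at most $\kappa$ elements of $\Gamma$. A block meets at most $\kappa$ blocks non-trivially. Also,
\[
|\cB|\leq|\Gamma|\leq \kappa Q\qquad\mbox{and}\qquad |G|\leq\kappa .
\]

The next lemma is a standard bound of Sch\"onheim type, cf.\ \cite{EV}.

\begin{lemma}\label{schonheim}
Let $\cF$ be a family of $d$-dimensional subspaces of an $\F_q$-vector space $W$. If $|\cF|<1+q^d+\ldots+q^{ad}$, then there is a linear map $W\to\F_q^a$ whose kernel contains no member of $\cF$.
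\end{lemma}
\begin{proof}
We use induction on $a$. If $\cF$ is empty, in particular if $a=0$, there is nothing to prove. Otherwise, the number of members of $\cF$ in the kernel of a linear functional on $W$ has average $|\cF|/q^d$, and the zero functional exceeds this average. Hence the kernel of some functional contains fewer than $|\cF|/q^d\leq 1+q^d+\ldots+q^{(a-1)d}$ members. Apply the induction hypothesis to these members.
\end{proof}

We call subspaces \emph{independent} if their sum is direct.

\begin{definition}
A \emph{circuit of length $j$} is a tuple $(B_0;B_1,\ldots,B_j)$ of distinct blocks such that $B_1,\ldots,B_j$ are independent, and $B_0$ meets their sum non-trivially but meets the sum of any $j-1$ of them trivially. The circuit is \emph{closed} if $B_0\subseteq B_1\oplus\ldots\oplus B_j$, and \emph{open} otherwise. Given a partition of $\cB$ into classes, a closed circuit is \emph{mixed} if its blocks are not all in the same class.
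\end{definition}

In a closed circuit $j\geq 2$, and each projection $B_0\to B_i$ is injective, hence bijective. Therefore each ordered basis $\gamma_0$ of $B_0$ can be written as
\begin{equation}\label{relation}
\gamma_0=\gamma_1+\ldots+\gamma_j,\qquad \gamma_i \mbox{ an ordered basis of } B_i .
\end{equation}

\begin{lemma}\label{finish}
Let $\cB$ be partitioned into classes. Suppose that a subspace $K$ of $V$ contains no open circuit, no mixed circuit, and fewer than $1+q^d+\ldots+q^{ad}$ blocks of each class. Then $K$ has an $(\cS,h)$-evasive subspace of dimension at least $\dim K-a$.
\end{lemma}
\begin{proof}
For a class $c$ let $W_c$ be the span of the blocks of $c$ contained in $K$. Choose a maximal independent set $\cI$ of blocks of $K$. Any other block $B_0$ of $K$ meets the sum of $\cI$ non-trivially, and a minimal subset of $\cI$ with this property forms a circuit with $B_0$. This circuit is closed and lies in a single class. Thus $W_c$ is the sum of the members of $\cI\cap c$, and the subspaces $W_c$ are independent.

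By Lemma \ref{schonheim}, for each $c$ there is a linear map $W_c\to\F_q^a$ whose kernel contains no block of $c$. By independence these maps have a common linear extension $K\to\F_q^a$. Its kernel contains no block.
\end{proof}

The subspace $K$ will be the kernel of a uniformly random linear map $V\to\F_q^m$. Put $\sigma=q^{-m}$. A given $s$-dimensional subspace lies in $K$ with probability $\sigma^s$, so the expected number of blocks in $K$ is $\lambda:=|\cB|\sigma^d$. Suppose that each non-zero vector lies in at most $D$ blocks. Then there are at most $|\cB|^jq^{dj}D$ open circuits of length $j$, and each spans a subspace of dimension at least $dj+1$. Hence
\begin{equation}\label{open}
\E\big(\mbox{number of open circuits of length $j$ in $K$}\big)\leq D\sigma(q^d\lambda)^j .
\end{equation}

Closed circuits cannot be avoided in the same way, because a spread may have many solutions of \eqref{relation}. The following theorem, whose proof is postponed to Section \ref{sec:partition}, will confine most of them to classes of size at most about $Q$. By the class of $\gamma\in\Gamma$ we mean the class of the block it spans.

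\begin{theorem}\label{partition}
Fix $q$, $t$, $d$ and real numbers $\beta\geq 1$ and $\varepsilon,\theta\in(0,1)$. The following holds for all sufficiently large $N$. For each partial $t$-spread of $V$ and each $G$-invariant set $P\subseteq V^d$ with $|P|\leq\beta Q$, the set $\cB$ can be partitioned into classes so that
\begin{itemize}
\item each class has at most $(1+\varepsilon)Q$ blocks, and
\item there are at most $\theta Q^2$ pairs $(\gamma,\gamma')\in\Gamma^2$ such that $\gamma-\gamma'\in P$ and $\gamma$, $\gamma'$ are in different classes.
\end{itemize}
\end{theorem}

We can now prove our main result.

\begin{theorem}\label{main}
For each $q$ and $t$ there is an $N_0(q,t)$ with the following property. If $N\geq N_0(q,t)$ and $1\leq h<t$, then every partial $t$-spread $\cS$ of $V(N,q)$ admits an $(\cS,h)$-evasive subspace of dimension $\lfloor hN/(h+1)\rfloor$.
\end{theorem}
\begin{proof}
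We may fix $h$. Define the following constants, none of which depends on $N$ or $\cS$:
\[
\varepsilon=\frac{1}{2q^d},\quad a=t+5,\quad R=q^{ad},\quad M=8\kappa R,\quad \theta=\frac{1}{16M(\kappa R)^M}.
\]
Note that $R=\kappa q^{5d}\geq 16\kappa/\varepsilon^2$.

For $y\in V^d$ let $\nu_i(y)$ be the number of $i$-tuples of elements of $\Gamma$ with sum $y$. Then $\nu_i(y)\leq(\kappa Q)^{i-1}$ and $\sum_y\nu_i(y)\leq(\kappa Q)^i$. The set
\[
P=\{y\in V^d : \nu_i(y)\geq\theta Q^{i-1}\mbox{ for some } 1\leq i\leq M\}
\]
is $G$-invariant and has at most $M\kappa^MQ/\theta$ elements. For large $N$ we may partition $\cB$ as in Theorem \ref{partition}, with $\beta=M\kappa^M/\theta$.

Let $K$ be the kernel of a random linear map $V\to\F_q^m$, where $m=\lceil N/d\rceil-a$. Then $\sigma^d\leq R/Q$ and $\lambda\leq\kappa R$, and $\sigma\to 0$ as $N\to\infty$. We show that for large $N$ each of the following four events has probability at most $1/8$.

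\medskip
(i) \emph{$K$ contains more than $M$ blocks.} This follows from Markov's inequality.

\medskip
(ii) \emph{$K$ contains more than $(1+2\varepsilon)R$ blocks of some class.} Let $X_c$ be the number of blocks of the class $c$ in $K$. Then $\E X_c\leq(1+\varepsilon)R$. For two blocks meeting trivially, the events of lying in $K$ are independent. Any two distinct blocks both lie in $K$ with probability at most $\sigma^{d+1}$. Thus, once $\kappa\sigma\leq 1$,
\[
\sum_c \mathrm{Var}(X_c)\leq\lambda+|\cB|\kappa\sigma^{d+1}\leq 2\kappa R .
\]
By Chebyshev's inequality the event has probability at most $2\kappa R/(\varepsilon R)^2\leq 1/8$.

\medskip
(iii) \emph{$K$ contains an open circuit of length at most $M$.} By \eqref{open} the probability is at most $M\kappa\sigma(q^d\kappa R)^M$, which tends to $0$.

\medskip
(iv) \emph{$K$ contains a mixed circuit of length at most $M$.} After reordering such a circuit we may assume that $B_0$ and $B_1$ are in different classes. For $2\leq j\leq M$, the number of solutions of $\gamma_0=\gamma_1+\ldots+\gamma_j$ in $\Gamma$ with $\gamma_0$ and $\gamma_1$ in different classes is the sum of $\nu_{j-1}(\gamma_0-\gamma_1)$ over all such pairs $(\gamma_0,\gamma_1)$. Separating the pairs according to whether $\gamma_0-\gamma_1$ belongs to $P$, we see that this sum is at most
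\[
\theta Q^2\cdot(\kappa Q)^{j-2}+(\kappa Q)^2\cdot\theta Q^{j-2}\leq 2\theta(\kappa Q)^j .
\]
By \eqref{relation} this also bounds the number of circuits in question. Each of them lies in $K$ with probability $\sigma^{dj}\leq(R/Q)^j$. So the event has probability at most $2\theta M(\kappa R)^M=1/8$.

\medskip
Choose $K$ for which none of these events occurs. Since $K$ contains at most $M$ blocks, it contains no open and no mixed circuit at all. From each class it contains at most
\[
(1+2\varepsilon)R=q^{ad}+q^{(a-1)d}<1+q^d+\ldots+q^{ad}
\]
blocks. Lemma \ref{finish} gives an $(\cS,h)$-evasive subspace of dimension at least $N-m-a=N-\lceil N/d\rceil=\lfloor hN/(h+1)\rfloor$.
\end{proof}

Together with Proposition \ref{desarg} this proves \eqref{mainformula}.

\begin{corollary}
If $1\leq h<t$ and $rt\geq N_0(q,t)$, then $\mu_q(r,t,h)=\lfloor hrt/(h+1)\rfloor$.\qed
\end{corollary}

\section{Spreads without large evasive subspaces}\label{sec:construction}

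In this section we show that the assumption on $N$ in Theorem \ref{main} cannot be dropped. The spreads are obtained by refining, at random, a family of large subspaces which no subspace of the relevant dimension can avoid.

\begin{theorem}\label{construction}
Let $N=rt$, where $r=(h+1)s+1$ and $s\geq 1$. If $e\geq 2h+1$ is an integer with $q^{e-h-1}\geq 4N^2\ln q$, then
\[
\mu_q(r,t,h)\leq\frac{h(N-t)}{h+1}+e-1 .
\]
\end{theorem}
\begin{proof}
Fix a $t$-dimensional subspace $V_0$ of $V$ and a Desarguesian $st$-spread of $V/V_0$. The preimages $\Pi$ of its elements have dimension $(s+1)t$, they cover $V$, and any two of them meet in $V_0$. There are at least $q^{hst}$ of them. In each $\Pi$ take a $t$-spread containing $V_0$ and apply to it a uniformly random element of the stabiliser of $V_0$ in $\GL(\Pi)$, independently for different $\Pi$. The union $\cS$ of the resulting spreads is a $t$-spread of $V$.

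Let $1\leq j\leq t$. The stabiliser is transitive on the $j$-tuples of vectors of $\Pi$ which are independent modulo $V_0$. Hence a $j$-dimensional subspace of $\Pi$ meeting $V_0$ trivially lies in an element of $\cS$ with probability
\[
\pi_j=\prod_{i=1}^{j-1}\frac{q^t-q^i}{q^{(s+1)t}-q^{t+i}} .
\]
The $i$-th factor lies between $q^{-st}(1-q^{i-t})$ and $q^{-st}$. Since $\prod_{i\geq 1}(1-2^{-i})>1/4$, we get $\pi:=\pi_{h+1}\geq q^{-hst}/4$.

Fix a subspace $U$ of dimension $hst+e$. We bound the probability that it is $(\cS,h)$-evasive. As $V_0\in\cS$, we may assume $\dim(U\cap V_0)\leq h$. This forces $e\leq st+h$, so $n:=q^{e-h-1}\leq q^{st}$.

Each $\Pi$ has codimension $hst$, so $U\cap\Pi$ contains an $e$-dimensional subspace $X$. Put $u=\dim(X\cap V_0)$, so that $u\leq h\leq e-h-1$. Choose an $h$-dimensional subspace $X_0$ of $X$ meeting $V_0$ trivially. There are $(q^{e-h}-q^u)/(q-1)\geq n$ subspaces $Y$ of dimension $h+1$ with $X_0\subset Y\subseteq X$ and $Y\cap V_0=0$. Fix $n$ of them and let $Z$ count those which lie in an element of $\cS$.

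If two of them lie in elements of $\cS$, then these elements coincide, since both contain $X_0$. This is impossible unless their sum meets $V_0$ trivially and $h+2\leq t$, and then it has probability $\pi_{h+2}\leq\pi q^{-st}$. By the Cauchy--Schwarz inequality,
\[
\Pr(Z>0)\geq\frac{(\E Z)^2}{\E Z^2}\geq\frac{n^2\pi^2}{n\pi+n^2\pi q^{-st}}\geq\frac{n\pi}{2}\geq\frac{n}{8q^{hst}} .
\]
These events are independent for different $\Pi$, so $U$ is evasive with probability at most $\exp(-n/8)\leq q^{-N^2/2}$. The number of subspaces of $V$ of a given dimension is at most $4q^{N^2/4}<q^{N^2/2}$. Hence for some choice of $\cS$ no subspace of dimension $hst+e$ is evasive. Finally, $hst=h(N-t)/(h+1)$.
\end{proof}

\begin{remark}
{\rm If $q^h\geq 4N^2\ln q$, then we can take $e=2h+1$, and the bound exceeds \eqref{GRSZbound} by $h$. For $h=1$ and any $q$ we can take $e=\lceil 2\log_qN\rceil+4$, because $q^2\geq 4\ln q$. This gives
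\begin{equation}\label{logupper}
\mu_q(r,t)\leq\frac{N-t}{2}+2\log_qN+4\qquad\mbox{for odd } r\geq 3 .
\end{equation}
So $N_0(q,t)$ must grow exponentially with $t$, and for $t\geq 6$ it cannot be chosen independently of $q$. The value of $N_0(q,t)$ given by our proof is effective, but far larger than these lower bounds.}
\end{remark}

\section{Scattered subspaces for arbitrary parameters}\label{sec:scattered}

In this section $h=1$ and $\cS$ is a $t$-spread of $V$, with $N=rt$ and $r\geq 2$. The blocks are now two-dimensional. We keep the notation $K$, $\sigma$ and $\lambda$ of Section \ref{sec:large}.

\subsection{A logarithmic gain}

First we bound the number of solutions of \eqref{relation} for an arbitrary spread. Put $F=\bigcup_{S\in\cS}S\times S$. Then $\Gamma\subseteq F$ and $|F|=1+(Q-1)(q^t+1)\leq 2q^tQ$.

\begin{lemma}\label{fourier}
For $j\geq 2$ the equation $\gamma_0=\gamma_1+\ldots+\gamma_j$ has at most $|F|^{j+1}/Q^2+Q^{j-1}|F|$ solutions in $F$.
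\end{lemma}
\begin{proof}
For an additive character $\chi$ of $V\times V$ put $f(\chi)=\sum_{\gamma\in F}\chi(\gamma)$. Then $f(\chi)=q^{2t}b(\chi)-|\cS|+1$, where $b(\chi)$ is the number of $S\in\cS$ such that $\chi$ is trivial on $S\times S$. If $\chi$ is non-trivial, then all these $S$ lie in a common hyperplane of $V$. Each element of $\cS$ meets a hyperplane in dimension $t$ or $t-1$, and counting vectors shows that a hyperplane contains exactly $(q^{N-t}-1)/(q^t-1)$ elements of $\cS$. Hence $-|\cS|\leq f(\chi)\leq Q-q^t$, so $|f(\chi)|\leq Q$ for non-trivial $\chi$.

The number of solutions is $Q^{-2}\sum_\chi f(\chi)^{j+1}$, and $\sum_\chi f(\chi)^2=Q^2|F|$ by Parseval's identity. The assertion follows by separating the trivial character.
\end{proof}

\begin{theorem}\label{loggain}
Let $g$ be a positive integer with $4g\leq t$ and $q^{3g+4}\leq N$. Then every $t$-spread of $V(N,q)$, $N\geq 2t$, admits a scattered subspace of dimension $\lfloor(N-t)/2\rfloor+g-1$.
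\end{theorem}
\begin{proof}
Put $M=q^{2g}$. The hypotheses give $M^2\leq q^t$ and, since $20g\leq 2^{g+4}$, also $(3g+2)M\leq N/4$. Let $K$ be the kernel of a random linear map $V\to\F_q^m$ with $m=\lceil(N+t)/2\rceil-g$, so that $q^tQ\sigma^2\leq M$. We have $|\Gamma|\leq q^tQ$, and each block has at least $6$ ordered bases. Hence $\lambda\leq M/6$, and $K$ contains more than $M$ blocks with probability at most $1/6$.

Apply \eqref{open} with $D=q^t$. As $q^t\sigma\leq q^{g-N/4}$, the expected number of open circuits of length at most $M$ in $K$ is at most
\[
q^{g-N/4}\sum_{j=1}^M\left(\frac{q^2M}{6}\right)^j\leq\frac15\,q^{g+(2g+2)M-N/4}\leq\frac15 .
\]

Each closed circuit gives at least $6$ solutions of \eqref{relation}. By Lemma \ref{fourier}, the expected number of closed circuits of length at most $M$ in $K$ is at most
\[
\frac16\sum_{j=2}^M\left(\frac{|F|^{j+1}}{Q^2}+Q^{j-1}|F|\right)\sigma^{2j}
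\leq\frac16\sum_{j=2}^M\left(2q^{t-N}(2M)^j+2M\left(\frac{M}{q^t}\right)^{j-1}\right).
\]
Since $(2M)^M\leq q^{N/4}$, the first summands contribute at most $\frac23q^{-N/4}<\frac1{10}$. Since $M/q^t\leq 1/M\leq 1/4$, the second summands contribute at most $\frac49$.

As $\frac16+\frac15+\frac1{10}+\frac49<1$, some $K$ contains no circuit. Apply Lemma \ref{finish} with $a=1$ and with each block forming its own class. We obtain a scattered subspace of dimension at least $N-m-1=\lfloor(N-t)/2\rfloor+g-1$.
\end{proof}

\begin{corollary}\label{order}
Put $x=\min\{t,\log_qN\}$. For all $q$ and all $r,t\geq 2$,
\[
\mu_q(r,t)\geq\frac{N-t}{2}+\frac{1+x}{17},
\]
and if $r$ is odd, then
\[
\mu_q(r,t)\leq\frac{N-t}{2}+4(1+x).
\]
\end{corollary}
\begin{proof}
For $x\leq 16$ the lower bound follows from \eqref{BLbounds}. For $x>16$ Theorem \ref{loggain} applies with $g=\lfloor x/4\rfloor$, and the gain over $(N-t)/2$ is at least $x/4-5/2\geq(1+x)/17$. The upper bound follows from \eqref{BLbounds} if $x=t$, and from \eqref{logupper} otherwise.
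\end{proof}

\subsection{Large fields}

When $q$ is large and $r$ is odd, \eqref{BLbounds} and Theorem \ref{construction} leave two possible values for $\mu_q(r,t)$. The next result decides between them.

\begin{theorem}\label{plustwo}
There is an absolute constant $q_0$ such that, if $q\geq q_0$, $r\geq 3$, $t\geq 4$ and $N-t$ is even, then every $t$-spread of $V(N,q)$ admits a scattered subspace of dimension $(N-t)/2+2$.
\end{theorem}
\begin{proof}
All implied constants in this proof are absolute. Let $K$ be the kernel of a random linear map $V\to\F_q^m$ with $m=(N+t)/2-2$, and let $Z$ be the number of blocks in $K$. It is enough to show that $\Pr(Z=0)>0$. We have $\sigma\leq q^{2-2t}$ and
\[
n:=|\cB|=\frac{(q^N-1)(q^{t-1}-1)}{(q^2-1)(q-1)},\qquad \E Z=\lambda=n\sigma^2=1+O(1/q).
\]
Also, $\E\, Z(Z-1)\geq n(n-1)\sigma^4=1+O(1/q)$.

The expectation of $Z(Z-1)(Z-2)$ is the sum of $\sigma^{\dim(B_1+B_2+B_3)}$ over the ordered triples of distinct blocks. To estimate it, note that a subspace of dimension $w$ meets $O(q^{w+t-3})$ blocks non-trivially.

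First consider the triples in which two blocks, say $B_1$ and $B_2$, meet. There are $O(nq^{t-1})$ such pairs, and they span three-dimensional subspaces $W$. There are at most $n$ blocks $B_3$ meeting $W$ trivially, $O(q^t)$ meeting it in dimension one, and $O(q^2)$ contained in it. So these triples contribute
\[
O\big(nq^{t-1}\sigma^3(n\sigma^2+q^t\sigma+q^2)\big)=O(q^{3-t}).
\]

In the remaining triples any two blocks meet trivially. Those spanning dimension $6$ contribute at most $\lambda^3$, and those spanning dimension $5$ contribute $O(n^2q^{t+1}\sigma^5)=O(q^{3-t})$. Now suppose $B_3\subseteq B_1\oplus B_2$. If $B_1$ and $B_2$ lie in the same element of $\cS$, then there are $O(nq^{2t-4}\cdot q^4)$ triples, which contribute $O(q^{4-2t})$.

Otherwise $B_1\subseteq S_1$ and $B_2\subseteq S_2$ with distinct $S_1,S_2\in\cS$. Fix a basis $(z,z')$ of $B_3$ and write $z=x_1+x_2$ and $z'=x_1'+x_2'$, where $(x_i,x_i')$ is a basis of $B_i$. The vector $x_1$ determines $x_2$, hence $S_1$ and $S_2$, and hence $x_1'$ and $x_2'$ because $S_1\cap S_2=0$. So there are at most $nQ$ such triples, and they contribute at most $nQ\sigma^4=\lambda q^{4-t}\leq\lambda$.

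Altogether $\E\, Z(Z-1)(Z-2)\leq 2+O(1/q)$. The polynomial
\[
p(z)=(z-1)(z-3)(z-4)=z(z-1)(z-2)-5z(z-1)+12z-12
\]
is non-negative on the positive integers, while $\E\,p(Z)\leq-3+O(1/q)$. For large $q$ this is negative, and so $\Pr(Z=0)>0$.
\end{proof}

Combining this with the case $h=1$, $e=3$ of Theorem \ref{construction} we get the following.

\begin{corollary}\label{exact}
Let $r\geq 3$ be odd and $t\geq 4$. If $q\geq q_0$ and $q/\ln q\geq 4r^2t^2$, then $\mu_q(r,t)=(r-1)t/2+2$.\qed
\end{corollary}

\section{Partitioning the blocks}\label{sec:partition}

It remains to prove Theorem \ref{partition}. We split $\Gamma$ into well connected parts, show that a large part has a small difference set, and then use the partial spread to bound the size of such a part. We need the Pl\"unnecke--Ruzsa inequality in the following form.

\begin{result}[{see \cite[Chapter 6]{TV}}]\label{PR}
If $A$ is a finite non-empty subset of an abelian group and $|A-A|\leq C|A|$, then $|A+A-A|\leq C^3|A|$.
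\end{result}

\subsection{Cut-dense graphs and difference sets}

Following \cite{CFS}, a graph is \emph{$\eta$-cut-dense} if for each partition of its vertices into two sets $X$ and $Y$ there are at least $\eta|X||Y|$ edges between $X$ and $Y$. Decompositions into cut-dense pieces are a known tool, see for instance \cite{Pokrovskiy}. The proof of the next lemma is a variant of the path counting behind the Balog--Szemer\'edi--Gowers theorem \cite[Chapter 6]{TV}.

\begin{lemma}\label{doubling}
For $\eta\in(0,1)$ and $\beta\geq 1$ there is a constant $C=C(\eta,\beta)$ with the following property. Let $A$ and $P=-P$ be finite subsets of an abelian group with $|A|\geq 2$ and $|P|\leq\beta|A|$. Join two distinct elements of $A$ if their difference is in $P$. If this graph is $\eta$-cut-dense, then $|A-A|\leq C|A|$.
\end{lemma}
\begin{proof}
Put $n=|A|$ and $\delta=\eta^2/4$, and choose $L\geq 2$ with $(1-\eta/2)^{L-2}\leq\eta/4$. Every vertex has degree at least $\eta(n-1)\geq\eta n/2$.

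Fix $v\in A$. Let $A_1$ be its neighbourhood, and let $A_{i+1}$ consist of $A_i$ and of all vertices with at least $\delta n$ neighbours in $A_i$. Since $|A_i|\geq\eta n/2$, we have $\delta n\leq\eta|A_i|/2$. Counting the edges leaving $A_i$ gives
\[
\eta|A_i||A\setminus A_i|\leq|A_{i+1}\setminus A_i||A_i|+\frac{\eta}{2}|A_i||A\setminus A_i| .
\]
Thus $|A\setminus A_{i+1}|\leq(1-\eta/2)|A\setminus A_i|$, and so $|A\setminus A_{L-1}|\leq\eta n/4$. Every vertex then has at least $\eta n/4\geq\delta n$ neighbours in $A_{L-1}$, that is, $A_L=A$.

Let $\rho_j(y)$ be the number of $j$-tuples of elements of $P$ with sum $y$, and put $\omega_i(y)=\sum_{j=1}^i\rho_j(y)/n^{j-1}$. Then
\[
\omega_{i+1}(y)\geq\omega_i(y)\qquad\mbox{and}\qquad \omega_{i+1}(y)\geq\frac1n\sum_{z\in P}\omega_i(y-z).
\]
By induction on $i$, it follows that $\omega_i(w-v)\geq\delta^{i-1}$ for each $w\in A_i$. As $v$ was arbitrary, $\omega_L\geq\delta^{L-1}$ on $A-A$. Therefore
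\[
\delta^{L-1}|A-A|\leq\sum_y\omega_L(y)=\sum_{j=1}^L\frac{|P|^j}{n^{j-1}}\leq L\beta^Ln .\qedhere
\]
\end{proof}

\subsection{Sets of bases with a small difference set}

The following lemma is where the bound $(1+\varepsilon)Q$ comes from.

\begin{lemma}\label{size}
Let $A\subseteq\Gamma$ with $|A-A|\leq C|A|$. If $Q>C^3\kappa^2/\varepsilon$, then $|A|\leq(1+\varepsilon)Q$.
\end{lemma}
\begin{proof}
Suppose $|A|>(1+\varepsilon)Q$. For each vector occurring as the first entry of an element of $A$, select one such element, and let $A_0$ be the set of selected elements. Then $|A|/\kappa\leq|A_0|\leq Q$.

For $\gamma\in A\setminus A_0$ let $\gamma^*$ be the element of $A_0$ with the same first entry. All entries of $\gamma$ and $\gamma^*$ lie in the same $S\in\cS$. The difference $\gamma-\gamma^*$ has a non-zero entry, and this entry determines $S$. So each difference arises from at most $\kappa$ elements $\gamma$, and the set $T$ of these differences has size at least $\varepsilon Q/\kappa$.

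The elements of $T$ have first entry $0$, while those of $A_0$ have distinct first entries. Hence $|A_0+T|=|A_0||T|$. Since $A_0+T\subseteq A+A-A$, Result \ref{PR} gives
\[
\frac{|A|}{\kappa}\cdot\frac{\varepsilon Q}{\kappa}\leq C^3|A|,
\]
contrary to the assumption on $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{partition}}

Since $G$ contains minus the identity, $P=-P$. Consider the graph on $\Gamma$ in which two distinct elements are adjacent if their difference is in $P$, and put $\eta=\theta/\kappa^3$.

Start with the trivial partition of $\Gamma$. As long as some part does not induce an $\eta$-cut-dense graph, split it into two sets $X$ and $Y$ joined by fewer than $\eta|X||Y|$ edges. Each pair of vertices is separated at most once. So when the process stops, there are at most $\eta|\Gamma|^2\leq\theta Q^2/\kappa$ ordered pairs of adjacent vertices lying in different parts.

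If a part $A$ has more than $Q$ elements, then $|P|\leq\beta|A|$, and Lemma \ref{doubling} gives $|A-A|\leq C|A|$ with $C=C(\eta,\beta)$. Assume that $N$ is so large that $Q>C^3\kappa^2/\varepsilon$. By Lemma \ref{size}, every part has at most $(1+\varepsilon)Q$ elements.

We now pass from bases to blocks. Denote by $A(\gamma)$ the part containing $\gamma\in\Gamma$. Call two blocks $B$ and $B'$ equivalent if they have ordered bases $\gamma$ and $\gamma'$ such that
\[
A(\gamma g)=A(\gamma' g)\qquad\mbox{for all } g\in G .
\]
If this holds for one basis $\gamma$ of $B$, then every basis of $B$ has a corresponding basis of $B'$. Hence this is an equivalence relation, and we take its equivalence classes as the classes of the theorem.

Fix an ordered basis $\gamma$ of a block $B$. Every block equivalent to $B$ has a basis in $A(\gamma)$, so the class of $B$ has at most $(1+\varepsilon)Q$ blocks.

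Finally, let $\gamma$ and $\gamma'$ be in different classes, with $\gamma-\gamma'\in P$. Then $A(\gamma g)\neq A(\gamma' g)$ for some $g\in G$, and $\gamma g$, $\gamma' g$ are adjacent because $P$ is $G$-invariant. Each ordered pair of adjacent vertices arises in this way from at most $|G|\leq\kappa$ pairs $(\gamma,\gamma')$. So there are at most $\theta Q^2$ such pairs.\qed

\end{document}
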